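# The cost of eliminating intuitionistic connectives from propositional dependence logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Intuitionistic disjunction ∨ and implication → can be eliminated from propositional dependence logic, but Yang showed that no fixed context eliminates them. We show that no efficient elimination exists, uniform or not. Removing a single ∨ can force an exponential increase in formula size. Removing a single → can force a doubly exponential increase, even when ∨ is allowed in the target, and two exponentials always suffice. Both lower bounds are unconditional. They remain true when every 2-coherent team property is available as an atom of unit cost.

## 1. Introduction

Propositional dependence logic PD is built from $p$, $\neg p$, $\bot$ and dependence atoms ${=}(\bar p,q)$ by conjunction ∧ and tensor ⊗. Adding ∨ and → gives PT₀. Inquisitive logic InqL is built from $p$ and $\bot$ by ∧, ∨ and →. The three logics have the same expressive power [CR, YV].

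### Previous results

Yang [Y] proved that neither ∨ nor → is *uniformly definable* in PD. That is, for $\circ\in\{\vee,\to\}$ there is no PD-context $\gamma[\cdot,\cdot]$ with $\gamma[\varphi,\psi]\equiv\varphi\circ\psi$ for all $\varphi,\psi$. Hence InqL has no compositional translation into PD.

Ciardelli and Barbero [CB] proved that the connectives of InqL with tensor are independent. Barbero [B] strengthened both halves of Yang's theorem:

- ∨ is not uniformly definable in extended PD, which has dependence atoms over arbitrary classical formulas.
- → is not uniformly definable from $\wedge,\vee,\otimes,\bot,\top,\neg,?$, where $\neg\theta:=\theta\to\bot$ and $?\theta:=\theta\vee\neg\theta$.

Related results concern generalized tensors [WWW] and convex team logics [AK].

These theorems exclude fixed contexts. They leave open whether a translation that inspects $\varphi$ and $\psi$ can eliminate the connective with only linear overhead. Exponential size lower bounds are known in the opposite direction, for expressing dependence and related atoms using ∨ [HLSV, LV]. I know of no previous superpolynomial lower bound for eliminating ∨ or → when dependence atoms are available in the target.

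### New results

Call a team property *2-coherent* if it holds of the empty team, and holds of a team exactly when it holds of all its subteams with at most two elements. Examples are classical formulas, negations $\neg\theta$, extended dependence atoms and exclusion atoms.

Let $\mathcal L[\wedge,\otimes]$ and $\mathcal L[\wedge,\otimes,\vee]$ be the languages with the indicated connectives and with **every** 2-coherent property as an atom. Both contain extended PD. The *width* $\mathrm{wd}(\chi)$ is the number of atom occurrences in $\chi$. *Length* counts symbols, with each variable counted as one symbol.

**Theorem 1.** For every $n\ge1$ there are PD-formulas $\varphi_n,\psi_n$, of width 18 and length $O(n)$, such that every $\mathcal L[\wedge,\otimes]$-formula equivalent to $\varphi_n\vee\psi_n$ has width at least $2^{n/64-33}$.

**Theorem 2.** Let $d=26n^2$ and
$$\alpha_n=\bigwedge_{i=1}^{d}{=}(\bar a_i,y_i),\qquad \beta_n={=}(u_1)\otimes\dots\otimes{=}(u_n),$$
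where each $\bar a_i$ consists of $n-1$ variables and all variables are distinct. For all sufficiently large $n$, every $\mathcal L[\wedge,\otimes,\vee]$-formula equivalent to $\alpha_n\to\beta_n$ has width greater than $2^{2^{n/7}}$.

**Corollary 3.** For formulas of length at most $s$, the worst-case length of a shortest PD-equivalent is

- between $2^{\Omega(s)}$ and $2^{O(s^2)}$ for InqL;
- between $2^{2^{\Omega(s^{1/3})}}$ and $2^{2^{O(s)}}$ for PT₀.

A fixed context increases width by at most a constant factor. So Theorems 1 and 2 imply Yang's theorem for ∨ and →.

They also imply the two statements of Barbero quoted above. For the second, expand $?\theta$ as $\theta\vee\neg\theta$ in a proposed context, substitute $\alpha_n$ and $\beta_n$, and regard each outermost negated subformula as an atom. This would give an equivalent of $\alpha_n\to\beta_n$ of width $O(n^2)$.

## 2. Preliminaries

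A team is a set of Boolean valuations. A team satisfies a literal if all its members do, and satisfies $\bot$ if it is empty. It satisfies ${=}(\bar p,q)$ if any two members that agree on $\bar p$ agree on $q$. Thus ${=}(q)$ says that $q$ is constant. The connectives ∧ and ∨ mean "and" and "or" at the level of teams. Further:

- $X\models\varphi\otimes\psi$ iff $X=Y\cup Z$ for some $Y\models\varphi$ and $Z\models\psi$.
- $X\models\varphi\to\psi$ iff every subteam of $X$ that satisfies $\varphi$ satisfies $\psi$.

All our formulas hold of the empty team, and satisfaction passes to subteams. In particular, the split for ⊗ may be taken disjoint. When we specify a valuation, all unmentioned variables have value 0.

For the upper bounds we use the following fact from [YV], also stated in [Y]. For each nonempty team $X$ on $m$ variables there is a PD-formula $\Theta^\star_X$ of length $O(m2^m)$ such that, for teams $Y$ on those variables,
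$$Y\models\Theta^\star_X\iff X\not\subseteq Y. \tag{1}$$

## 3. Disjunction

### 3.1 The formulas

Take variables $s_1,\dots,s_4$ and, for each of the six pairs $i<j$ in $[4]$, a block $\bar p^{ij}$ of $n$ variables. Define
$$\kappa_{ij}=(\neg s_i\wedge\neg s_j)\otimes{=}(\bar p^{ij},s_i),$$
$$\varphi_n=(\kappa_{12}\wedge\kappa_{13}\wedge\kappa_{24})\otimes(\kappa_{12}\wedge\kappa_{14}\wedge\kappa_{23}),$$
$$\psi_n=(\kappa_{34}\wedge\kappa_{13}\wedge\kappa_{24})\otimes(\kappa_{34}\wedge\kappa_{14}\wedge\kappa_{23}).$$

Let $Q=\{0,1\}^n$. A *point of sort $i$* is a valuation that makes $s_i$ true and assigns *labels* from $Q$ to the three blocks whose index contains $i$. Points of distinct sorts $i,j$ *agree* if they have the same $ij$-label. A team of points satisfies $\kappa_{ij}$ iff it contains no agreeing pair of sorts $i,j$.

For $z=(z_{ij})\in Q^6$, let $X(z)=\{x_1(z),\dots,x_4(z)\}$, where $x_i(z)$ has sort $i$ and takes its labels from $z$.

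We have $X(z)\not\models\varphi_n$. Indeed, a split must separate $x_1$ from $x_2$. If $x_1$ goes left, then $x_3$ can go to neither side. If $x_1$ goes right, the same is true of $x_4$. Exchanging the sorts $1\leftrightarrow3$ and $2\leftrightarrow4$ shows that $X(z)\not\models\psi_n$. So Theorem 1 follows from the next statement.

**Proposition 4.** Suppose $\chi\in\mathcal L[\wedge,\otimes]$ fails on every $X(z)$ and holds on every team of points that satisfies $\varphi_n$ or $\psi_n$. Then $\mathrm{wd}(\chi)\ge2^{n/64-33}$.

### 3.2 Proof of Proposition 4

Suppose the width is smaller.

**Step 1: locating a tensor.** For a subformula occurrence $\nu$ of $\chi$, consider the path from the root to $\nu$. Let $B_\nu$ be the set of points $x$ such that, at every ⊗-node strictly above $\nu$, the singleton $\{x\}$ fails the child that is off the path. For every team $F$ of points,
$$F\models\chi\ \Longrightarrow\ F\cap B_\nu\models\nu. \tag{2}$$
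This follows by induction along the path, since a witnessing split cannot send a point of $B_\nu$ off the path.

Fix $z$ and descend from the root, maintaining $X(z)\subseteq B_\nu$ and $X(z)\not\models\nu$. At a conjunction, move to a conjunct that fails. At a tensor, if one child is satisfied by no singleton of $X(z)$, move to the other child. Otherwise stop.

The descent cannot reach an atom. Every team of at most two points satisfies $\varphi_n$, and hence $\chi$. By (2), all such subteams of $X(z)$ satisfy $\nu$, so $\nu$ is not 2-coherent.

The descent therefore stops at some $\nu=\nu_1\otimes\nu_2$. Define the *type* of $z$ to be $(\nu,\Delta_1,\Delta_2)$, where
$$\Delta_e=\{I\subseteq[4]:\{x_i(z):i\in I\}\models\nu_e\}\qquad(e=1,2).$$
It has two properties:

- **(T1)** There are no $I\in\Delta_1$ and $J\in\Delta_2$ with $I\cup J=[4]$.
- **(T2)** Each of $\Delta_1,\Delta_2$ contains a singleton.

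**Step 2: a box of constant type.** This is the standard argument for Erdős's box theorem [E]. Some type is shared by a subset of $Q^6$ of density
$$\rho\ge 2^{-32}/\mathrm{wd}(\chi)>2\cdot2^{-n/64}.$$
Choose $z^0,z^1\in Q^6$ independently and uniformly, and form the 64 tuples that take each coordinate from $z^0$ or $z^1$. By six applications of Cauchy–Schwarz, all of them have this type with probability at least $\rho^{64}>6\cdot 2^{-n}$. The probability that $z^0$ and $z^1$ coincide in some coordinate is at most $6\cdot2^{-n}$.

Hence we can choose two distinct labels in each coordinate, renamed 0 and 1, so that all $z\in\{0,1\}^6$ have the same type $(\nu,\Delta_1,\Delta_2)$. All points with these labels belong to $B_\nu$.

**Step 3: a team of twelve points.** For $m,u,v\in\{0,1\}$, define:

- $a_{muv}$ of sort 1, with $(z_{12},z_{13},z_{14})=(m,u,v)$;
- $b_{muv}$ of sort 2, with $(z_{12},z_{23},z_{24})=(m,u,v)$;
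- $c_u$ of sort 3, with $(z_{13},z_{23},z_{34})=(u,u,0)$;
- $d_v$ of sort 4, with $(z_{14},z_{24},z_{34})=(v,v,0)$.

Let
$$L=\{a_{010},a_{011},b_{101},b_{111},c_0,d_0\},\qquad R=\{a_{100},a_{110},b_{000},b_{001},c_1,d_1\}.$$
Then $L\models\kappa_{12}\wedge\kappa_{13}\wedge\kappa_{24}$ and $R\models\kappa_{12}\wedge\kappa_{14}\wedge\kappa_{23}$. So $L\cup R$ satisfies $\varphi_n$, hence $\chi$, and hence $\nu$ by (2). Colour its points 1 and 2 according to a disjoint split for $\nu_1\otimes\nu_2$.

If some points of colour $e$ have distinct sorts and agree pairwise, they lie in one $X(z)$ with $z\in\{0,1\}^6$. Their set of sorts therefore belongs to $\Delta_e$.

Now consider four points of distinct sorts with exactly one disagreeing pair. That pair must be monochromatic, since otherwise the two colour classes would contradict (T1). Apply this to the following quadruples, for all $u,v\in\{0,1\}$.

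| Quadruple | Only disagreeing pair |
|---|---|
| $a_{01v},b_{00v},c_0,d_v$ | $a_{01v},c_0$ |
| $a_{01v},b_{00v},c_1,d_v$ | $b_{00v},c_1$ |
| $a_{1u0},b_{1u1},c_u,d_0$ | $b_{1u1},d_0$ |
| $a_{1u0},b_{1u1},c_u,d_1$ | $a_{1u0},d_1$ |
| $a_{011},b_{111},c_1,d_1$ | $a_{011},b_{111}$ |
| $a_{100},b_{000},c_0,d_0$ | $a_{100},b_{000}$ |

Rows 1, 3 and 5 show that $L$ is monochromatic. Rows 2, 4 and 6 show that $R$ is monochromatic.

Suppose both have colour $e$. Deleting either member of the disagreeing pair in rows 1 and 3 shows that $\Delta_e$ contains all four 3-element subsets of $[4]$. This contradicts (T1) and (T2).

So $L$ and $R$ have different colours. The agreeing pairs $\{c_0,d_0\}$ and $\{c_1,d_1\}$ now give $\{3,4\}\in\Delta_1\cap\Delta_2$.

Repeat Step 3 in the same box, exchanging the sorts $1\leftrightarrow3$ and $2\leftrightarrow4$ and using $\psi_n$. This gives $\{1,2\}\in\Delta_1\cap\Delta_2$, contradicting (T1). ∎

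## 4. Implication

We construct a random team that always fails $\alpha_n\to\beta_n$ and whose small subteams are well spread. We then show that if a formula of small width rejects this random team, every team it accepts avoids one of a short list of large sets. A sparse random team satisfies the implication but meets every set on the list.

Testing limited independence against independent random sets is an idea from monotone circuit complexity [HR]. Lemma 6 is a lemma of hypergraph-container type [BMS, ST]; see [BS, CS] for general versions with polynomial dependence on the edge size. Using containers for both parts of a split follows an idea in [NS]. Lemma 7 is the usual maximal-core argument for spread families [ALWZ, KZ]. We prove everything we use.

Throughout this section $n$ is sufficiently large, and
$$t=2^n,\qquad d=26n^2,\qquad N=t2^d.$$

### 4.1 The random team

**Lemma 5.** There are maps $a_i:\{0,1\}^n\to\{0,1\}^{n-1}$, for $i\le d$, such that every $I\subseteq\{0,1\}^n$ with $|I|\le\sqrt t$ satisfies
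$$|\{(i,a_i(j)):i\le d,\ j\in I\}|\ge(d-3)|I|.$$

*Proof.* Choose all values independently and uniformly. Fix $I$ of size $s\le\sqrt t$ and expose its $ds$ pairs one at a time. Each repeats an earlier pair with conditional probability at most $2/\sqrt t$. So the probability of at least $3s$ repetitions is at most
$$\binom{ds}{3s}(2/\sqrt t)^{3s}\le(2d/\sqrt t)^{3s}.$$
There are at most $t^s$ sets of size $s$, and $\sum_{s\ge1}(8d^3/\sqrt t)^s<1$. ∎

Fix such maps. For $j\in\{0,1\}^n$ and $w\in\{0,1\}^d$, let $v_{j,w}$ be the valuation with $\bar u=j$, $\bar a_i=a_i(j)$ and $y_i=w_i$. Let $U$ be the set of these $N$ valuations.

For a tuple $z$ of $d$ functions $z_i:\{0,1\}^{n-1}\to\{0,1\}$, put
$$X_z=\{v_{j,w}\in U: w_i=z_i(a_i(j))\text{ for all }i\}.$$
There are $2^{dt/2}$ such tuples. Each $X_z$ has exactly one member for each $j$.

A subteam of $U$ satisfies $\alpha_n$ iff it is contained in some $X_z$. A team satisfies $\beta_n$ iff there is a vector $c$ with which each member agrees on some $u_i$. As is well known, this says that some value of $\bar u$, namely the complement of $c$, is missing. Consequently, for $F\subseteq U$,
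$$F\models\alpha_n\to\beta_n\iff F\text{ contains no }X_z. \tag{3}$$

For uniformly random $z$, Lemma 5 gives
$$\Pr[T\subseteq X_z]\le2^{-(d-3)|T|}=(8t/N)^{|T|}\qquad(T\subseteq U,\ |T|\le\sqrt t). \tag{4}$$
If two members of $T$ have the same $j$, the probability is simply 0.

### 4.2 Spread and cost

Set
$$H=\lceil t^{1/7}\rceil,\quad S=2^H,\quad D=H+n,\quad k=\lceil t^{1/3}\rceil,$$
$$K=24t,\quad \theta=t^{-3},\quad\eta=t^{-4},\quad A=t^6,\quad r=\frac N{2A}.$$
The number $r$ is an integer. For large $n$,
$$(D+1)k\le\sqrt t,\quad D\log_2\frac{2S}{\eta}\le k,\quad \frac{12kK}{\eta}\le A,\quad \frac{rK}N\le\eta,\quad r\le\frac{\theta N}2. \tag{5}$$

For $0\le g\le D$, put
$$\sigma_g=\frac{8t}N\Big(1+\frac1D\Big)^{D-g}\le \frac KN.$$
A random set $Y\subseteq U$, defined on a finite probability space, is *$g$-spread* if
$$\Pr[T\subseteq Y]\le\sigma_g^{|T|}\quad\text{whenever }|T|\le(g+1)k.$$
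By (4) and (5), $X_z$ is $D$-spread.

A family $\mathcal F$ of subsets of $U$ has *cost at most $b$ in $W$* if there is a list of at most $2^b$ subsets of $W$, each of size $r$, such that every $F\in\mathcal F$ is disjoint from some set on the list. For the empty family, the empty list is allowed.

**Lemma 6.** Let $W\subseteq U$, and let $\mathcal C$ be a family of subsets of $W$, each of size at most $k$. Suppose that a $g$-spread set $Y$ contains a member of $\mathcal C$ with probability at least $\eta/2$. Call a subset of $U$ *free* if it contains no member of $\mathcal C$. Then the family of free sets has cost at most $t^7$ in $W$.

*Proof.* We may assume $\emptyset\notin\mathcal C$, since otherwise no set is free. Let $E$ be the event that $Y$ is not free. For $\omega\in E$, choose $C_\omega\in\mathcal C$ with $C_\omega\subseteq Y(\omega)$.

Let $R$ contain each element of $U$ independently with probability $p=kK/N\le1/2$, and put
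$$M(R)=\sum_{\omega\in E}\Pr(\omega)\,p^{-|C_\omega|}\,\mathbf 1[C_\omega\subseteq R].$$
Then $\mathbb EM=\Pr(E)$, and
$$\mathbb EM^2=\sum_{\omega,\omega'\in E}\Pr(\omega)\Pr(\omega')\,p^{-|C_\omega\cap C_{\omega'}|}
\le\sum_{\omega\in E}\Pr(\omega)\sum_{T\subseteq C_\omega}p^{-|T|}\Pr[T\subseteq Y].$$
The inner sum is at most $(1+1/k)^k\le3$. By Cauchy–Schwarz, $\Pr[M>0]\ge\Pr(E)/3$. Thus $R$ is not free with probability at least $\eta/6$.

For $T\subseteq U$, let $\tau(T)$ be the expected number of independent uniform samples from $U$ that must be added to $T$ to make it not free. The set $R$ can be generated by a batch of such samples, whose size is Poisson with mean $-N\ln(1-p)\le2kK$. Draw independent batches until one is not free. Wald's identity and (5) give
$$0\le\tau(T)\le\tau(\emptyset)\le12kK/\eta\le A.$$

For free $T$, conditioning on the first sample gives
$$\frac1N\sum_{x\in U}\big(\tau(T)-\tau(T\cup\{x\})\big)=1.$$
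Each summand lies in $[0,A]$ and vanishes for $x\notin W$. So at least $N/(2A)=r$ elements of $W$ have summand at least $1/2$. Fix a set $L(T)$ of $r$ such elements.

Given a free set $F$, start with $T=\emptyset$. While $F$ meets $L(T)$, add an element of $F\cap L(T)$ to $T$. The set $T\subseteq F$ stays free, and $\tau(T)$ drops by at least $1/2$ at each step. The process therefore stops with $|T|\le2A$ and $F\cap L(T)=\emptyset$. There are at most $(N+1)^{2A}\le2^{t^7}$ such sets $T$. ∎

**Lemma 7.** Let $g<D$ and let $Y$ be $(g+1)$-spread. Let $E$ be an event with $\Pr(E)\ge\eta/(2S)$, and let $Z\subseteq Y$ be a random set defined on $E$. Then there is a set $B$ with $|B|\le k$ such that $E'=E\cap\{B\subseteq Z\}$ has positive probability and $Z\setminus B$, conditioned on $E'$, is $g$-spread.

*Proof.* Choose $B$ of maximum size subject to
$$|B|\le(g+2)k,\qquad\Pr[B\subseteq Z\mid E]\ge\sigma_g^{|B|}.$$
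The empty set qualifies. Since $Y$ is $(g+1)$-spread, we have $(1+1/D)^{|B|}\le2S/\eta$. Hence $|B|\le D\log_2(2S/\eta)\le k$.

Let $T\ne\emptyset$ be disjoint from $B$, with $|T|\le(g+1)k$. Maximality gives $\Pr[B\cup T\subseteq Z\mid E]<\sigma_g^{|B|+|T|}$. Dividing by $\Pr[B\subseteq Z\mid E]$ gives $\Pr[T\subseteq Z\mid E']\le\sigma_g^{|T|}$. A set that meets $B$ is never contained in $Z\setminus B$. ∎

### 4.3 The main induction

For $0\le h\le H$ and $0\le\ell\le n$, put
$$f(h,\ell)=(h+1)\,t^{11(\ell+1)}.$$

**Proposition 8.** The following statement $P(h,\ell)$ holds for all such $h,\ell$.

> Let $g=h+\ell$. Let $\nu\in\mathcal L[\wedge,\otimes,\vee]$ have width at most $2^h$, and let $C,W\subseteq U$ with $|C|\le(D-g)k$. Let $Y$ be a $g$-spread random subset of $W$ such that always $|Y|\le2^\ell$ and $Y\cup C\not\models\nu$. Then $\{F\subseteq U:F\cup C\models\nu\}$ has cost at most $f(h,\ell)$ in $W$.

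We will use the induction hypothesis in the following form.

**Lemma 9.** Assume $P(h,\ell)$, where $g=h+\ell<D$. Let $Y$ be $(g+1)$-spread. Consider at most $S$ triples $(\nu_i,C_i,W_i)$ with $\mathrm{wd}(\nu_i)\le2^h$ and $|C_i|\le(D-g-1)k$. Suppose that, with probability at least $\eta$, there are $i$ and $Z\subseteq Y\cap W_i$ with $|Z|\le2^\ell$ and $Z\cup C_i\not\models\nu_i$. Then
$$\mathcal F=\{F\subseteq U:(F\cap W_i)\cup C_i\models\nu_i\text{ for all }i\}$$
has cost at most $f(h,\ell)+t^8$ in $\bigcup_iW_i$.

*Proof.* Choose a witness $(i,Z)$ at each outcome of the given event, and partition the event according to $i$. In each part, apply Lemma 7 to what remains and remove the resulting piece $E'$. Repeat as long as the remainder has probability at least $\eta/(2S)$.

The pieces have total probability at least $\eta/2$. Each has an index $i$ and a core $B\subseteq W_i$. Let $\mathcal C$ be the family of all cores. Lemma 6 gives a list of at most $2^{t^7}$ sets that handles every $F$ containing no core.

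For each pair $(i,B)$ that occurs, fix one corresponding piece. Apply $P(h,\ell)$ to $\nu_i$, $C_i\cup B$, $W_i$ and the random set $Z\setminus B$ conditioned on that piece. If $F\in\mathcal F$ contains $B$, then $(F\cap W_i)\cup C_i\cup B\models\nu_i$. So the resulting list has a subset of $W_i$ that is disjoint from $F\cap W_i$, and hence from $F$.

Altogether we use at most $2^{t^7}+S(N+1)^k2^{f(h,\ell)}\le2^{f(h,\ell)+t^8}$ sets. ∎

*Proof of Proposition 8.* We use induction on $h+\ell$.

If $h=0$, then $\nu$ is 2-coherent. If $\ell=0$, then $|Y|\le1$. In either case $Y$ always contains a member of
$$\mathcal C=\{B\subseteq W:|B|\le2,\ B\cup C\not\models\nu\}.$$
No $F$ with $F\cup C\models\nu$ contains a member of $\mathcal C$, so Lemma 6 applies.

Now let $h,\ell\ge1$. Lemma 9 is available with parameters $(h,\ell-1)$ and $(h-1,\ell)$. In both cases its spread and size requirements are met by $Y$ and by any subsets of $C$. Fix in advance one list for each possible application of the lemma.

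Given $F$ with $F\cup C\models\nu$, we describe a procedure that outputs an $r$-subset of $W$ disjoint from $F$. The procedure writes a *record* that determines its output. It suffices to show that the record takes at most $f(h,\ell)$ bits. All probabilities below refer to the original distribution of $Y$.

**Step 1: a path through the formula.** Start with $\nu_0=\nu$ and $G_0=F\cup C$. While $\mathrm{wd}(\nu_i)>2^{h-1}$, proceed as follows, maintaining $G_i\models\nu_i$.

- At ∨, let $\nu_{i+1}$ be a disjunct satisfied by $G_i$, and put $G_{i+1}=G_i$.
- At ∧, let $\nu_{i+1}$ be a child of maximum width and $\lambda_i$ the other child. Put $G_{i+1}=G_i$.
- At ⊗, choose $\nu_{i+1}$ and $\lambda_i$ in the same way. Split $G_i$ into disjoint sets $G_i'\models\lambda_i$ and $G_{i+1}\models\nu_{i+1}$.

The path ends at some $\nu_m$ with $m<S$. The formulas $\nu_m$ and $\lambda_i$ all have width at most $2^{h-1}$. Put $C_i=C\cap G_i$ and, at tensor steps, $C_i'=C\cap G_i'$.

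Record the last node of the path. For each element of $C$, record the step at which it leaves the path, if any. There are at most $2S\cdot S^{Dk}\le2^t$ possibilities. This information determines the path and all the sets $C_i,C_i'$.

**Step 2: traversing the path.** We construct sets $W=W_0\supseteq W_1\supseteq\cdots$, determined by the record, such that
$$F\cap W_i\subseteq G_i. \tag{6}$$
At ∧ and ∨ steps, put $W_{i+1}=W_i$.

At a ⊗ step, initialize
$$V=\{x\in W_i:\{x\}\cup C_i'\models\lambda_i\},\qquad V^*=W_i.$$
We shrink these sets while maintaining
$$G_i'\cap W_i\subseteq V,\qquad G_{i+1}\cap W_i\subseteq V^*. \tag{7}$$
Repeatedly apply the first applicable rule below.

1. If $|V|\le\theta N$, put $W_{i+1}=W_i\setminus V$ and go to the next node.

2. If $|W_i\setminus(V\cup V^*)|\ge r$, output the first $r$ elements of this set, in a fixed order of $U$, and stop. By (6) and (7), they lie outside $F$.

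3. Suppose that, with probability at least $\eta$, some $Z\subseteq Y\cap V$ has $|Z|\le2^{\ell-1}$ and $Z\cup C_i'\not\models\lambda_i$. Apply Lemma 9 with parameters $(h,\ell-1)$ to the single triple $(\lambda_i,C_i',V)$. Its family contains $G_i'$. Record a list member disjoint from $G_i'$, and remove that set from $V$.

4. Suppose that, with probability at least $\eta$, some $Z\subseteq Y\cap V^*$ has $|Z|\le2^{\ell-1}$ and $Z\cup C_{i+1}\not\models\nu_{i+1}$. Proceed in the same way with $(\nu_{i+1},C_{i+1},V^*)$. Record a list member disjoint from $G_{i+1}$, and remove that set from $V^*$.

5. Suppose that, with probability at least $\eta$, we have $(Y\cap(W_i\setminus V^*))\cup C_i'\not\models\lambda_i$. Apply Lemma 9 with parameters $(h-1,\ell)$ to $(\lambda_i,C_i',W_i\setminus V^*)$. Its family contains $F$, because $F\cap(W_i\setminus V^*)\subseteq G_i'$. Record and output a list member disjoint from $F$, and stop.

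6. Otherwise, put $W_{i+1}=W_i\setminus V$ and go to the next node.

Rules 3 and 4 preserve (7) and each remove $r$ elements, so the loop terminates. Rules 1 and 6 preserve (6). Which rule applies depends only on the record written so far.

**Step 3: reaching the end of the path.** Suppose the procedure reaches $\nu_m$ without stopping. Let $E_i$ be the event
$$(Y\cap W_i)\cup C_i\not\models\nu_i.$$
Then $\Pr(E_0)=1$. We claim that at every tensor step,
$$\Pr(E_i\setminus E_{i+1})\le\frac{576}{t}\cdot\frac{|W_i\setminus W_{i+1}|}{N}. \tag{8}$$

Let $V,V^*$ have their final values at this step, so that $V=W_i\setminus W_{i+1}$. By the semantics of ⊗, the event $E_i$ implies $E_{i+1}$ whenever
$$(Y\cap V)\cup C_i'\models\lambda_i. \tag{9}$$

Suppose first that the step ends by rule 1. By the initial definition of $V$, and since $C_i'\models\lambda_i$, condition (9) holds whenever $|Y\cap V|\le1$. By spread,
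$$\Pr[|Y\cap V|\ge2]\le(K|V|/N)^2\le\theta K^2|V|/N.$$
Since $\theta K^2=576/t$, this proves (8).

Suppose instead that the step ends by rule 6. Since rule 2 does not apply, $Y$ meets $W_i\setminus(V\cup V^*)$ with probability at most $rK/N\le\eta$. So outside an event of probability at most $4\eta$, the set $Y'=Y\cap W_i$ lies in $V\cup V^*$ and none of the events in rules 3–5 occurs.

Consider such an outcome in $E_i$. Put $s=2^{\ell-1}$, so that $|Y'|\le2s$.

- If $|Y'\cap V^*|\le s$, then $(Y'\setminus V^*)\cup C_i'\models\lambda_i$ and $(Y'\cap V^*)\cup C_{i+1}\models\nu_{i+1}$, because the events in rules 5 and 4 fail. This contradicts $E_i$. Hence $|Y'\setminus V^*|<s$.
- If $|Y'\cap V|>s$, we can therefore choose $Z$ of size $s$ with $Y'\setminus V^*\subseteq Z\subseteq Y'\cap V$. Then $Y'\setminus Z\subseteq V^*$ has size at most $s$. Since the events in rules 3 and 4 fail, $Z\cup C_i'\models\lambda_i$ and $(Y'\setminus Z)\cup C_{i+1}\models\nu_{i+1}$. This again contradicts $E_i$.

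Thus $|Y'\cap V|\le s$, and (9) holds because the event in rule 3 fails. Since $|V|>\theta N$, we obtain
$$\Pr(E_i\setminus E_{i+1})\le4\eta\le(4/t)\,|V|/N.$$
This proves (8).

The sets $W_i\setminus W_{i+1}$ are disjoint, so the bounds (8) sum to at most $576/t\le1/2$, however long the path is. At a ∨ step, $E_i$ implies $E_{i+1}$. At a ∧ step, $E_i$ implies $E_{i+1}$ or $(Y\cap W_i)\cup C_i\not\models\lambda_i$.

It follows that, with probability at least $1/2$, either $E_m$ holds or $(Y\cap W_i)\cup C_i\not\models\lambda_i$ at some ∧ step. Apply Lemma 9 with parameters $(h-1,\ell)$ to $(\nu_m,C_m,W_m)$ together with the triples $(\lambda_i,C_i,W_i)$ of the ∧ steps. There are at most $S$ triples, and by (6) their family contains $F$. Record and output a list member disjoint from $F$.

**Step 4: the length of the record.** Rules 3 and 4 are used only at tensor steps that begin with $|V|>\theta N$. If such a step is completed, its final $V$ has more than $\theta N-r\ge\theta N/2$ elements. These final sets are disjoint. So there are at most $2/\theta+1$ such steps, including one at which the procedure may stop.

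Each such step uses rules 3 and 4 at most $2N/r=4A$ times. The total number of uses is therefore at most $4A(2/\theta+1)\le t^{10}-2$. There is at most one application of Lemma 9 with parameters $(h-1,\ell)$, since it ends the procedure.

The number of bits in the record is thus at most
$$\begin{aligned}
&t+(t^{10}-2)\big(f(h,\ell-1)+t^8\big)+f(h-1,\ell)+t^8\\
&\qquad\le f(h-1,\ell)+t^{10}(h+2)\,t^{11\ell}\\
&\qquad\le f(h-1,\ell)+t^{11(\ell+1)}=f(h,\ell).
\end{aligned}$$
The earlier entries determine whether there is a next entry and how long it is. Hence there are at most $2^{f(h,\ell)}$ possible outputs. ∎

### 4.4 Proof of Theorem 2

Suppose $\chi\equiv\alpha_n\to\beta_n$ has width at most $S$. Apply $P(H,n)$ with $\nu=\chi$, $C=\emptyset$, $W=U$ and $Y=X_z$. We obtain a list of at most $2^{f(H,n)}$ sets of size $r$ such that every subteam of $U$ satisfying $\chi$ avoids one of them. Here
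$$f(H,n)=(H+1)2^{11n(n+1)}\le2^{12n^2}.$$

Let $F$ contain each element of $U$ independently with probability $q=2^{-d/2-1}$. The probability that $F$ contains some $X_z$ is at most
$$2^{dt/2}q^t=2^{-t}.$$
Since $qr=2^{13n^2-5n-2}$, the probability that $F$ avoids some set on the list is at most
$$2^{f(H,n)}e^{-qr}=o(1).$$

So some $F$ contains no $X_z$ and meets every set on the list. By (3) it satisfies $\alpha_n\to\beta_n$, but it does not satisfy $\chi$. This contradiction shows that $\mathrm{wd}(\chi)>S\ge2^{2^{n/7}}$. ∎

## 5. Proof of Corollary 3

**PT₀.** The formula $\alpha_n\to\beta_n$ has length $O(n^3)$, so Theorem 2 gives the lower bound. For the upper bound, (1) shows that any formula is equivalent to the conjunction of $\Theta^\star_X$ over the teams $X$ on its variables that fail it. There are at most $2^{2^s}$ such teams.

**InqL.** For the lower bound, consider the following formula of length $O(n)$:
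$$\iota_n=\Big(\bigwedge_{i<j}\Big(\neg(\neg s_i\wedge\neg s_j)\to\bigwedge_{p\in\bar p^{ij}}(p\vee\neg p)\Big)\Big)\to(\neg s_1\vee\neg s_2\vee\neg s_3\vee\neg s_4).$$
A team of points satisfies the antecedent iff, for all $i<j$, its points of sorts $i$ and $j$ all have the same $ij$-label. It fails the consequent iff all four sorts occur. Thus a team of points fails $\iota_n$ iff it contains some $X(z)$. Teams satisfying $\varphi_n$ or $\psi_n$ contain no $X(z)$, so Proposition 4 applies to every PD-equivalent of $\iota_n$.

For the upper bound, we use the standard fact that a team failing an InqL-formula $\xi$ has a failing subteam of size at most $\mathrm{wd}(\xi)$. This is proved by induction. For an atom, a singleton suffices. For ∧, take a witness for one conjunct. For ∨, take the union of two witnesses. For →, take a subteam that satisfies the antecedent and fails the consequent, and shrink it to a witness for the consequent.

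Hence only teams $X$ with $|X|\le s$ are needed in the conjunction above. There are $2^{O(s^2)}$ of them. ∎

**What remains open.** Corollary 3 determines the number of exponentials for InqL and PT₀, but not the exact exponents. For PD with ∨ alone, Theorem 1 gives one exponential and the general upper bound gives two. I have not closed that gap.
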